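\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{Pro}{Proposition}
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\dlog{dlog}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\TT{{\mathbb T}}
\def\bG{{\mathbf G}}
\def\bH{{\mathbf H}}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\rad{{\mathfrak r}}
\let\ox\otimes

\begin{document}

\title{Modular group algebras of $2$-groups of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite $2$-group whose centre equals its commutator subgroup is determined by its group algebra over any field of characteristic $2$. The same holds for every $2$-group of class two which avoids two explicit configurations of elements.
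\end{abstract}

\maketitle

The modular isomorphism problem, which appears in Brauer's survey \cite{Br}, asks whether a finite $p$-group $G$ can be recovered from its group algebra over a field of characteristic $p$. For $p=2$ there are counterexamples of nilpotence class three \cite{GMR}. For groups of class two the problem has remained undecided, see \cite{Sa85}, \cite{Ma}. In this paper we treat class two at the prime $2$, the only prime at which counterexamples are known.

The earlier results in class two restrict an exponent or a rank. Sandling \cite{Sa89} proved that $G$ is determined over the prime field if $G'$ is elementary abelian. Two-generator groups are handled in \cite{BR} and, over all fields, in \cite{MS}. Groups with cyclic centre were studied by Garc\'ia-Lucas and Margolis \cite{GM}, and the case $p=2$ was recently completed by Kao and Sun \cite{KS}. We need no restriction of this kind, and none on the field.

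\medskip
{\bf Theorem}. \emph{Let $G$ be a finite $2$-group with $Z(G)=G'$ and let $k$ be a field of characteristic $2$. If $kG\cong kH$ for a group $H$, then $G\cong H$.}
\medskip

The groups in the theorem are the stem groups of class two. They include the special $2$-groups, and by a theorem of P.~Hall every $2$-group of class two is isoclinic to one of them. A second theorem allows an arbitrary centre and excludes only two configurations of elements. We do not settle the problem for all groups of class two; the remaining difficulty is described at the end of the paper.

The proof deforms the two group bases until they define the same grading of the algebra. This produces a non-linear substitution which carries the defining relations of $H$ to those of $G$. A conjugacy argument in a non-reduced group scheme makes the substitution linear, and a linear substitution yields an isomorphism of groups.

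Several ingredients have classical models. The use of generic elements follows Chevalley's proof of the conjugacy of Cartan subalgebras. The deformation of gradings is in the spirit of Winter's toral switching \cite{Wi}; for tori of derivations of associative algebras see \cite{BRD}. The substitutions $T_t$ below have the shape of cluster mutations \cite{FG}, and those of Lemma \ref{loops} resemble the one by which Bagi\'nski and Zabielski \cite{BZ} explain the counterexamples of class three.

\section{The main results}

We write $\Phi(G)$ for the Frattini subgroup. If $G$ has class two, then $[g,G]$ is a central subgroup whose order is the number of conjugates of $g$. Call a finite $2$-group $G$ \emph{determined} if $kG\cong kH$ implies $G\cong H$, for every field $k$ of characteristic $2$ and every group $H$.

\begin{The}\label{A}
Every finite $2$-group $G$ with $Z(G)=G'$ is determined.
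\end{The}

\begin{The}\label{B}
A finite $2$-group $G$ of class two is determined if it satisfies the following two conditions.
\begin{itemize}
\item[(a)] If $[g,G]=[h,G]=\langle[g,h]\rangle$ has order $n>1$, then at least one of $g^n$, $h^n$, $g^nh^n$ lies in $\Phi(C_G(g,h))$.
\item[(b)] If $[g,G]$ has order $2$, then it is contained in $\Phi(C_G(g))$.
\end{itemize}
\end{The}

The two theorems are proved together. The proof ends in Section \ref{end}.

\begin{Co}
Let $G$ be a finite $2$-group of class two which has no non-abelian two-generator central factor, and such that $G'$ has no direct factor of order $2$. Then $G$ is determined.
\end{Co}

\begin{proof}
A pair $g,h$ as in (a) gives $G=\langle g,h\rangle C_G(g,h)$, so there is none. Every involution of $G'$ is a square in $G'$, which gives (b).
\end{proof}

The theorem of \cite{KS} on $2$-groups with cyclic centre also follows. For such groups (a) always holds, (b) holds if $|Z(G)|>2$, and Theorem \ref{A} applies if $|Z(G)|=2$.

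\section{Preliminaries on groups of class two}

From now on $G\ne1$ satisfies the hypothesis of Theorem \ref{A} or of Theorem \ref{B}, and $\La=kG=kH$. We may assume that $k$ is algebraically closed and that $H\subset1+\rad$, where $\rad$ is the radical of $\La$. In any group algebra, $I(N)$ is the ideal generated by the $x-1$ with $x\in N$, and $V(-)$ is the group of units of augmentation $1$.

\subsection{The centre}\label{centre}
For a finite $2$-group $Y$ let $\pi:kY\to kZ(Y)$ be the projection along the non-central elements. It vanishes on the span $[kY,kY]$ of the additive commutators. On the centre of $kY$ it is an algebra homomorphism with kernel $Z(kY)\cap[kY,kY]$. This kernel is spanned by the non-central class sums and lies in $I(Y')$. Hence $kY$ determines $|Z(Y)|$ and $|Z(Y)Y'/Y'|$, as well as $|Y'|$ and the minimal number of generators. In particular $H$ has class two, and $Z(H)=H'$ if $Z(G)=G'$.

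\subsection{The cover}
Let $d$ be the minimal number of generators of $G$. Choose an epimorphism $F\to G$, where $F$ is the free pro-$2$ group of class two and rank $d$. Let $E$ be the quotient of $F$ by the kernel of $F'\to G'$. Put
$$
P=Z(E),\qquad L=L_G=\ker(E\to G),\qquad A=E/P,\qquad X=E/E'.
$$
Then $E'\cong G'$, $X\cong\ZZ_2^d$, $P/L=Z(G)$ and $A=G/Z(G)$. For $g\in E$ put $K_g=[g,E]$ and $C_g=C_E(g)$.

Let $e=|G|$ and $q=e^3$. By $kE$ and $kP$ we mean the finite dimensional group algebras of $E/P^q$ and $P/P^q$. A homomorphism $r:E\to V(kP)$ gives an endomorphism $\gamma_r:x\mapsto x\,r(x)$ of $kE$. If $\gamma_r$ is invertible, we call it, and also its restriction to $kP$, a \emph{central automorphism}.

\subsection{Flows}
Let $g\in E\setminus P$, $K=K_g$ and $n=|K|$. We let $x\in E$ act on $\ZZ_2[K]$ and $\FF_2[K]$ as multiplication by $[g,x]$. Shapiro's lemma gives $H^1(E,\FF_2[K])=\Hom(C_g,\FF_2)$. Here the character $\chi$ of a cocycle $\bar m$ sends $x$ to the coefficient of $1$ in $\bar m(x)$. For $t\in k$ put
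$$
f=f(g)=1+t(g+1),\qquad \varepsilon=f^{-n}\prod_{c\in K}f(gc).
$$
A homomorphism to $\ZZ_2$ is called \emph{even} if all its values are even.

\begin{Pro}\label{flows}
For every cocycle $\bar m:E\to\FF_2[K]$ there exist a homomorphism $\nu:E\to\ZZ_2$ and endomorphisms $\gamma_t$ of $kE$, polynomial in $t$, with the following properties.
\begin{itemize}
\item[i)] $\gamma_0$ is the identity, and the derivative of $\gamma_t$ at $0$ is $x\mapsto x\sum_{c\in K}\bar m(x)_c(gc+1)$.
\item[ii)] $\gamma_t(x)\equiv xf^{\nu(x)}$ modulo $I(E')$.
\item[iii)] $\nu(P)\subset n\ZZ_2$, the element $\varepsilon$ is central, $\varepsilon^2=1$, and $\gamma_t(y)=yf^{\nu(y)}\varepsilon^{\chi(y)}$ for $y\in P$.
\item[iv)] If $K$ is not cyclic, then $\nu$ is even and $[g,x]^{\nu(y)}=[g,y]^{\nu(x)}$ for all $x,y\in E$.
\item[v)] If $K$ is cyclic, there are a generator $z$ of $K$, an element $b\in\ZZ_2$ and $\lambda,\rho\in\Hom(E,\ZZ_2)$ with
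$$
[g,x]=z^{\lambda(x)},\qquad \nu=b\lambda+\tfrac n2\rho,\qquad
\chi([x,y])\equiv\lambda(x)\rho(y)+\lambda(y)\rho(x)\pmod2 .
$$
Moreover $\nu(x)\equiv\chi(x^n)\pmod 2$ whenever $\lambda(x)$ is odd.
\end{itemize}
\end{Pro}

\begin{proof}
Let $R$ be the quotient of $\ZZ_2[K]$ by the ideal generated by the elements $|c|(c-1)$, where $c\in K$ has order $|c|$. Since $f(gc)^{|c|}=f(g)^{|c|}$, the rule $f^c=f(gc)$ defines a power $f^m$ for every $m\in R$. We have $R/2R=\FF_2[K]$. We will lift $\bar m$ to a cocycle $m:E\to R$, put $\gamma_t(x)=xf^{m(x)}$, and let $\nu$ be the augmentation of $m$. Then i) and ii) hold.

Choose generators $x_1,\dots,x_d$ of $F$ such that $K$ is the direct product of the groups generated by the $z_i=[g,x_i]$, of orders $n_1\ge\dots\ge n_d\ge1$. Put $S_{i,l}=1+z_i+\dots+z_i^{l-1}$ and
$$
N_i=S_{i,n_i},\quad N=\prod_iN_i,\quad \hat N_i=\prod_{j\ne i}N_j,\quad
u_i=\sum_l\frac{n_i}{2l}S_{i,l}^2,
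$$
where $l$ runs over the powers of $2$ with $1\le l<n_i$. From $S_{i,2l}=2S_{i,l}+(z_i-1)S_{i,l}^2$ we get $(z_i-1)u_i=N_i-n_i$. In $R$ the integer $n_i/l$ kills $z_i^l-1$, so $(n_i/l)S_{i,l}^2=n_iS_{i,l}=n_il$. Therefore
\begin{equation}\label{ids}
2u_i=n_i(n_i-1),\qquad 2N_i=2n_i,\qquad 2\hat N_i=2n/n_i,\qquad 2(N-n)=0 .
\end{equation}
As $\varepsilon=f^{N-n}$, this element is central with square $1$.

Values $m_i\in R$ on the $x_i$ define a cocycle on $F$ provided that the resulting values $(z_j-1)m_i-(z_i-1)m_j$ on the $[x_i,x_j]$ are $K$-invariant. We use two kinds of cocycles, each with a single non-zero $m_i$. The first has $m_i=\hat N_i$. It vanishes on $F'$ and takes the value $N$ on $x_i^{n_i}$. The second has $m_i=u_j\hat N_j$, where $j<i$ and $n_j>1$. By \eqref{ids} it takes the value $N-n$ on $[x_i,x_j]$ and vanishes on the other basic commutators.

Let $\chi_{ij}\in\{0,1\}$ represent $\chi([x_i,x_j])$; this is $0$ if $n_i=n_j=1$. By Shapiro's lemma for $F$ there are integers $b_i$ such that the cocycle with
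$$
m_i=b_i\hat N_i+\sum_{j<i}\chi_{ij}u_j\hat N_j
$$
lifts the class of $\bar m$. Coboundaries lift, have augmentation $0$ and vanish on the preimage of $P$, so we may ignore them.

An element of the preimage of $P$ has the form $y=\prod x_i^{l_i}\cdot y_0$ with $l_i\in n_i\ZZ_2$ and $y_0\in F'$. Then
$$
m(y)=\sum_i\frac{l_ib_i}{n_i}N+\sum_j\Bigl(\sum_{i>j}l_i\chi_{ij}\Bigr)u_j\hat N_j+\chi(y_0)(N-n).
$$
For $n_j>1$ the inner sum is even, because $\chi([y,x_j])=0$ and $l_i$ is even for $i<j$. So $m(y)\in\ZZ_2N+\ZZ_2n$ by \eqref{ids}. Taking the augmentation, and reducing modulo $2$, we find $\nu(y)\in n\ZZ_2$ and $m(y)=\nu(y)+\chi(y)(N-n)$. Hence $m$ factors through $E$, the map $\gamma_t$ is trivial on $P^q$, and iii) holds.

In terms of the dual basis $x_i^*$ we have
$$
\nu=\sum_ib_i\frac n{n_i}x_i^*+\frac n2\sum_{j<i}\chi_{ij}(n_j-1)x_i^* .
$$
This gives iv), and also v) with $\lambda=x_1^*$. For the last assertion of v) note that $\bar m(x^n)=N\bar m(x)=\nu(x)N$ if $\lambda(x)$ is odd.
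\end{proof}

\begin{De}
A \emph{flow} is a triple $\alpha=(g,\chi,\nu)$, together with its family $\gamma_t$, obtained by this construction. It is a \emph{flow of $G$} if $\chi(L)=0$. We put
$$
a=g^n\in P,\qquad v=\nu/n:P\to\ZZ_2,
$$
and we let $T_t$ be the endomorphism of $kP$ given by
$$
T_t(y)=yf^{\nu(y)}=y\bigl(1+t^n(a+1)\bigr)^{v(y)}.
$$
The data of a flow $\alpha_i$ are denoted by $g_i$, $\chi_i$, $\nu_i$, $K_i$, $n_i$, $a_i$, $v_i$.
\end{De}

One always has $\chi(a)=0$, and $T_t$ fixes $E'$. Both $\gamma_t$ and $T_t$ are invertible exactly when $1+t\nu(g)\ne0$. If $n=2$, the construction depends on $g$ only through $C_g$. In this case $(s,\chi,\nu)$ is a flow for every $s$ with $C_s=C_g$.

\begin{Le}\label{inter}
Let $\alpha_1$ and $\alpha_2$ be flows.
\begin{itemize}
\item[i)] If $\chi_1(a_2)\ne0$, then $K_2=\langle[g_1,g_2]\rangle\subset K_1$. If moreover $n_1=n_2$, then $\nu_1(g_2)$ is odd, $E=\langle g_1,g_2\rangle C_E(g_1,g_2)$, and $\nu_2$ is even as soon as $\nu_2(g_1)$ and $\nu_2(g_2)$ are even.
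\item[ii)] If $\nu_1(g_2)$ is odd, then $n_1\le n_2$. If moreover $n_1=n_2$, then either $\chi_1(a_2)\ne0$, or else $n_1=2$, $C_{g_1}=C_{g_2}$ and $\chi_1(K_2)\ne0$.
\end{itemize}
\end{Le}

\begin{proof}
i) The element $g_2^{n_2/2}$ cannot lie in $C_{g_1}$, so $[g_1,g_2]$ has order $n_2$. If $n_1=n_2$, then $\lambda_1(g_2)$ and $\lambda_2(g_1)$ are odd. The decomposition of $E$ follows. Proposition \ref{flows} v) shows that $\nu_1(g_2)$ is odd, and that $\lambda_2$ and $\rho_2$ are even on $C_E(g_1,g_2)$.

ii) The group $K_1$ is cyclic. If $\lambda_1(g_2)$ is odd, then $K_1\subset K_2$ and $\chi_1(g_2^{n_1})\ne0$. Otherwise $n_1=2$ and $\rho_1(g_2)$ is odd, so that $\chi_1([g_2,x])\equiv\lambda_1(x)$ for all $x$.
\end{proof}

\subsection{Cycles}
A \emph{cycle} is a sequence of flows $\alpha_1,\dots,\alpha_l,\alpha_{l+1}=\alpha_1$, with $l\ge1$, such that all $\nu_i(g_{i+1})$ are odd. Since $\prod\nu_i(g_{i+1})=\prod v_i(a_{i+1})$, it is equivalent to require that all $v_i(a_{i+1})$ be odd. By Lemma \ref{inter} the $n_i$ in a cycle are equal.

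The space $\Der\La$ is the direct sum of the cocycle spaces $Z^1(G,k[g^G])$ over the conjugacy classes of $G$. So it is spanned by the derivatives of the flows of $G$ and the derivations $x\mapsto\omega(x)xz$, where $\omega\in\Hom(G,k)$ and $z\in Z(G)$. The derivations which preserve $\rad$ act on
$$
\rad/(\rad^2+\rad\cap Z(\La))=A\ox k .
$$
Let $\mathfrak n$ be the associative algebra without unit which they generate there. It is generated by the operators $x\mapsto\nu(x)g$ of the flows of $G$. Thus $\mathfrak n$ is nilpotent if and only if the flows of $G$ contain no cycle. Observe that $\mathfrak n$ depends only on $\La$.

\begin{Le}\label{order}
The following statements hold for $G$, and likewise for $H$.
\begin{itemize}
\item[i)] In the case of Theorem \ref{B} the flows of $G$ contain no cycle.
\item[ii)] In the case of Theorem \ref{A}, if $\alpha_1,\alpha_2$ are flows of $G$ with $\chi_1(a_2)\ne0$ and $n_1=n_2$, then $\chi_2(P)=0$.
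\item[iii)] Any finite set of flows of $G$ can be numbered so that $\chi_j(a_i)=0$ for $i<j$.
\end{itemize}
\end{Le}

\begin{proof}
i) Condition (b) excludes the second alternative of Lemma \ref{inter} ii). In particular $\nu(g)$ is even for every flow of $G$. In a cycle we get $\chi_1(a_2)\ne0$. Since $\nu_2$ is not even, $\nu_2(g_1)$ is odd by Lemma \ref{inter} i), and so $\chi_2(a_1)\ne0$. Both characters vanish on $\Phi(C_G(g_1,g_2))$, and $\chi_i(a_i)=0$. This contradicts (a). Hence $\mathfrak n$ is nilpotent, which gives the statement for $H$.

ii) We have $E'=K_1\cdot C_E(g_1,g_2)'$ with $K_1$ cyclic, and both characters vanish on the second factor. Suppose $\chi_2(P)\ne0$. As $P=E'L$, both characters are non-zero on $E'$. So they agree on $E'$, and hence on $P$. This contradicts $\chi_2(a_2)=0$.

iii) Otherwise there is a closed chain with $\chi_i(a_{i+1})\ne0$ for all $i$. By Lemma \ref{inter} i) its $n_i$ are equal and it is a cycle. This is excluded by i) or ii).
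\end{proof}

\section{Preliminaries on group schemes}

Group schemes are affine of finite type over $k$. We use the following standard facts. The fixed scheme of a diagonalizable group on a smooth variety is smooth, and homomorphisms of diagonalizable groups have no non-trivial deformations \cite{Mi}. A semisimple element of the Lie algebra of a smooth group is tangent to a torus \cite[11.8]{Bo}. The completed local ring of a group scheme at $1$ is a power series ring modulo $2$-power powers of some of the variables \cite[VII$_{\mathrm B}$, \S5]{SGA}.

Let $\Ga$ be a smooth subgroup of a group scheme $\bG$. A \emph{complement} is an infinitesimal diagonalizable subgroup $D$ such that the multiplication $\Ga\times D\to\bG$ is an isomorphism of schemes. For a subgroup $B\subset D$ the centralizer of $B$ in $\bG$ is $\Ga^BD$, where $\Ga^B$ is its intersection with $\Ga$. The group $\Ga^B$ is smooth. Indeed, by rigidity it coincides near the base point with the fixed scheme of $B$ on $\bG/D\cong\Ga$.

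\begin{Le}\label{height}
Let $D$ and $D^*$ be complements of height one. Then some $\Ga(k)$-conjugate of $D^*$ lies in $D\TT$, where $\TT$ is a maximal torus of $\Ga^D$.
\end{Le}

\begin{proof}
Put $\mathfrak t=\Lie D\oplus\Lie\TT$. Its centralizer $\mathfrak c$ in $\Lie\bG$ is the sum of $\Lie D$ and the Lie algebra of the centralizer in $\Ga^D$ of the Frobenius kernel of $\TT$. This last group is smooth, has $\TT$ as a maximal torus and centralizes $\Lie\TT$. Hence all semisimple elements of $\mathfrak c$ lie in $\mathfrak t$. The elements of $\mathfrak c$ whose semisimple part generates $\mathfrak t$ as a restricted Lie algebra therefore form a dense open subset $\mathfrak c^\circ$.

The conjugation map $\Ga\times\mathfrak c^\circ\to\Lie\bG$ has surjective differential at $(1,x)$ for generic $x\in\mathfrak t$, because $[\Lie\Ga,x]=[\Lie\bG,x]$. So its image contains a dense open set. The same holds for $D^*$, with a subalgebra $\mathfrak t^*$. The two images meet, so $\mathfrak t^*$ is conjugate to $\mathfrak t$. The result follows, since subgroups of height one are determined by their Lie algebras.
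\end{proof}

\begin{Le}\label{top}
Let $D$ and $D^*$ be complements. Let $S\subset D$ and $S^*\subset D^*$ be non-trivial subgroups which have the same image in $\bG/\Ga$, and hence the same exponent $2^h$. Let $U$ be the reduced stabilizer of this image in $\Ga$. Then $US^{2^{h-1}}=U(S^*)^{2^{h-1}}$, and this is a subgroup scheme of $\bG$.
\end{Le}

\begin{proof}
Identify $\bG/\Ga$ with $D$. Let $\bH$ be the scheme-theoretic stabilizer of $S$, and let $\bH_0=\bH\cap\Ga$. Then $\bH_0\times S\cong\bH\cong\bH_0\times S^*$. For an affine scheme $Y$ let $Y^\flat$ be defined by the ideal of functions $x$ with $x^{2^{h-1}}=0$. This construction is functorial and commutes with products, so $\bH^\flat$ is a subgroup scheme. Since $S^\flat=S^{2^{h-1}}$, it suffices to show that $\bH_0^\flat$ is reduced.

Identify $\Ga$ with $\bG/D$. The group $S$ acts on it from the left and fixes the base point. A point $wD$ lies in $\bH_0$ if and only if $w^{-1}S$ is a translate of $S$. This means that every character $\ell$ of $D/S$ is constant on $w^{-1}S$. Write
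$$
\ell(w^{-1}s)=\sum_zF_{\ell,z}(w)\,z(s),\qquad s\in S,
$$
where $z$ runs over the characters of $S$. The quotients $F_{\ell,z}/F_{\ell,1}$ with $z\ne1$ are functions on $\bG/D$ near the base point. They generate the ideal $J$ of $\bH_0$ in the completed local ring $(\mathcal O,\mathfrak m)$, and they are eigenvectors of $S$ with non-trivial weights. Consequently every $S$-invariant element of $J$ lies in $\mathfrak mJ$.

On the other hand $J$ is minimally generated by powers $x_i^{q_i}$, where the $x_i$ are part of a regular system of parameters and the $q_i$ are powers of $2$. If $q_i\ge2^h$, then $x_i^{q_i}$ is $S$-invariant, as one sees by decomposing $x_i$ into eigenvectors. This is impossible. So all $q_i\le2^{h-1}$, and the group scheme $\bH_0^\flat$ is reduced.
\end{proof}

\section{Matching the gradings}

\begin{De}
A \emph{frame} is a surjective algebra homomorphism $\varphi:kE\to\La$ which is injective on $E'$ and satisfies $\dim\varphi(kP)=|Z(G)|$.
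\end{De}

In this section $A$ is written additively. Counting dimensions, one sees that a frame defines an $A$-grading with components $\La_b=\varphi(kP\cdot x)$, where $x\in E$ represents $b$. The subspace $[\La,\La]$ is graded and is zero in degree $0$. Its intersection with $Z(\La)$ has codimension $|Z(G)|$ in $Z(\La)$. Therefore central elements of non-zero degree lie in $[\La,\La]$.

Let $\varphi_0$ be the frame given by $E\to G$. Choose flows $\alpha_1,\dots,\alpha_l$ of $G$ whose derivatives span $\Der\La$ modulo the derivations of degree $0$. Number them as in Lemma \ref{order} iii). For $\mathbf t=(t_1,\dots,t_l)$ in the open neighbourhood $W$ of $0$ where all factors are invertible, put
$$
\varphi_{\mathbf t}=\varphi_0\gamma_{1,t_1}\cdots\gamma_{l,t_l},\qquad T_{\mathbf t}=T_{1,t_1}\cdots T_{l,t_l}.
$$

\begin{Le}\label{frame}
The map $\varphi_{\mathbf t}$ is a frame, and its kernel on $kP$ is $T_{\mathbf t}^{-1}I(L)$.
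\end{Le}

\begin{proof}
We use induction on the number of factors. Let $\varphi$ be the frame obtained so far and let $\alpha$ be the next flow. The $\FF_2$-grading of $kP$ defined by $\chi$ is preserved by the earlier $T_{i,t_i}$, since $\chi(a_i)=0$. Also $I(L)$ is homogeneous. So this grading descends to $\varphi(kP)$. Multiplication of the odd part by $\varphi(\varepsilon)$ defines an algebra homomorphism $\iota:\varphi(kP)\to Z(\La)$. As $\chi(a)=0$, Proposition \ref{flows} iii) gives $\varphi\gamma_t=\iota\varphi T_t$ on $kP$. Since $\varphi\gamma_t$ is surjective, $\dim\varphi\gamma_t(kP)\ge|Z(G)|$. Hence $\iota$ is injective, and all the assertions follow.
\end{proof}

In the same way the cover of $H$ gives frames $\psi_{\mathbf u}$ and automorphisms $T^*_{\mathbf u}$, for $\mathbf u$ in an open set $W^*$.

\begin{Pro}\label{match}
There are $\mathbf t\in W$ and $\mathbf u\in W^*$ such that the gradings defined by $\varphi_{\mathbf t}$ and $\psi_{\mathbf u}$ have the same components.
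\end{Pro}

\begin{proof}
The gradings of $\La$ by a finite abelian group form a scheme. A first order deformation of a grading is given by a unique linear operator without component of degree $0$. It respects the product exactly when this operator is a derivation. So the tangent space at a grading is the sum of the components $\Der_b$ of $\Der\La$ with $b\ne0$, and its dimension is locally constant.

The map from $W$ to the scheme of $A$-gradings has surjective differential at $0$. Shrinking $W$, we may assume this at every point. The same then holds for the map to the scheme of $A/B$-gradings, for any $B\subset A$. The image has dimension at least the rank of the differential, so the target is smooth along the image and the map is smooth. Thus its fibres are smooth, and their tangent spaces map onto $\bigoplus_{0\ne b\in B}\Der_b$. We shrink $W^*$ in the same way.

We show by induction on $j$ that $\mathbf t$ and $\mathbf u$ can be chosen so that the gradings have the same components after reduction of the grading groups modulo $2^j$. This is trivial for $j=0$. Assume it for $j$, put $B=2^jA$, and fix the common $A/B$-grading. Let $W_1\subset W$ and $W_1^*\subset W^*$ be the fibres over it. Let $\mathcal D$ be the vector space of linear operators $\partial$ of $\La$ with the following properties:
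\begin{itemize}
\item $\partial$ preserves the components of the $A/B$-grading;
\item for $x,y$ in such components, $\partial(xy)=\partial(x)y+x\partial(y)+\kappa xy$, where the scalar $\kappa$ depends only on $\partial$ and the two components;
\item $\partial$ maps the central elements of the identity component into $[\La,\La]$.
\end{itemize}
Here $\partial(1)=0$, and $\kappa=0$ if one of the components is the identity component.

Take $\mathbf t\in W_1$ and use its $A$-grading. The spaces $\Der_b$ with $0\ne b\in B$ lie in $\mathcal D$, by the remark on central elements above. The components of non-zero degree of an element of $\mathcal D$ are derivations. Hence
$$
\mathcal D=\mathcal D_{\mathbf t}\oplus\bigoplus_{b\in B\setminus2B}\Der_b,
$$
where $\mathcal D_{\mathbf t}$ consists of the operators which preserve the $A/2B$-grading.

Let $\partial\in\mathcal D_{\mathbf t}$. For a unit $x\in\La_b$ let $\omega(b)$ be the augmentation of $x^{-1}\partial x$. It does not depend on $x$, and $\omega(b+b')=\omega(b)+\omega(b')+\kappa$. So $\omega$ factors through $A/2B$ and is additive whenever one summand lies in $B$. Let $\partial_\omega$ act on $\La_b$ as $\omega(b)$. Then $\partial-\partial_\omega$ is a derivation with values in $\rad$. It maps $\La_0$ into $\rad^2$, and it maps $\La$ into $\La_0+\rad^2$, because $\La_b\subset\La_0+\rad^2$ for $b\in2A$. So it is nilpotent. Call $\partial$ \emph{regular} if $\omega$ is injective on $B/2B$. In this case the components of the $A/2B$-grading are the generalized eigenspaces of $\partial$ on those of the $A/B$-grading.

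The pairs $(\mathbf t,\partial)$ with $\partial\in\mathcal D_{\mathbf t}$ regular form an open subset of a vector bundle over $W_1$. This subset contains pairs $(\mathbf t,\partial_\omega)$: extend an embedding $B/2B\to k$ by means of coset representatives. At such a pair the projection to $\mathcal D$ has surjective differential, since $[\partial_\omega,\xi]=\omega(b)\xi$ for $\xi\in\Der_b$, $b\in B$. Hence a generic element of $\mathcal D$ is regular for some $\mathbf t\in W_1$. For the same reason it is regular for some $\mathbf u\in W_1^*$. This completes the induction.
\end{proof}

Fix $\varphi=\varphi_{\mathbf t}$ and $\psi=\psi_{\mathbf u}$ as in the proposition. They identify $H/Z(H)$ with $A$. Two epimorphisms $F\to A$ differ by an automorphism of $F$. After changing the presentation of $H$ we may therefore assume that $\varphi(x)^{-1}\psi(x)\in V(\La_0)$ for all $x\in F$. Then $\varphi=\psi$ on $F'$, so that $G$ and $H$ have the same cover:
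$$
G=E/L_G,\qquad H=E/L_H .
$$
Since $X$ is free, $\psi=\varphi\gamma_r$ for some $r:E\to V(kP)$. The map $\gamma_r$ is invertible, because both frames induce isomorphisms on the radical modulo its square. By Lemma \ref{frame},
\begin{equation}\label{Psi}
T_{\mathbf t}\,\gamma_r\,(T^*_{\mathbf u})^{-1}\quad\text{maps $I(L_H)$ onto $I(L_G)$ in $kP$.}
\end{equation}

\section{Linearization}

\subsection{The group $\Ga$}
From now on a flow is a flow of $G$ or a flow of $H$. Let $\Ga\subset\Aut(kP)$ be generated by the central automorphisms and the invertible $T_t$ of all flows. These are irreducible families through the identity. So $\Ga$ is a smooth connected group, and it is a finite product of such families. We write $\bar T$ for the action of $T\in\Ga$ on $P\ox k=I(P)/I(P)^2$.

In the case of Theorem \ref{B} there is no cycle, even if flows of $G$ and $H$ are mixed. Indeed, the $\gamma_t$ of the flows of $G$ act on $A\ox k$ by elements of $1+\mathfrak n$. So $\varphi$ still identifies $\mathfrak n$ with the algebra generated by their operators $x\mapsto\nu(x)g$. The same holds for $\psi$ and $H$, and $\gamma_r$ acts trivially on $A\ox k$. Thus all these operators lie in one nilpotent algebra.

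For a power $m$ of $2$ let $\Sigma_m\subset\Hom(P,\FF_2)$ consist of the reductions of the maps $\omega/m$, where $\omega\in\Hom(E,\ZZ_2)$ and $\omega(P)\subset m\ZZ_2$. These spaces increase with $m$. The elements of $\Sigma_m$ vanish on $E'$, and on the element $a$ of any flow with $n>m$.

\begin{Le}\label{sigma}
Let $\alpha_1$ and $\alpha_2$ be flows.
\begin{itemize}
\item[i)] If $\chi_1(a_2)\ne0$ and $n_1=n_2$, then $\nu_2$ is even.
\item[ii)] The spaces $\Sigma_m\ox k$ are stable under $\Ga$. For $T\in\Ga$ one has $\chi_1\bar T\equiv\chi_1$ modulo $\Sigma_{n_1/2}\ox k$.
\end{itemize}
\end{Le}

\begin{proof}
We first show that i) implies ii). A central automorphism changes a linear form on $P\ox k$ by an element of $\Sigma_1\ox k$. The flow $\alpha_2$ changes a form $\omega$ by $t^{n_2}\omega(a_2)v_2$, and $v_2\in\Sigma_{n_2}$. If $\omega\in\Sigma_m$ and $\omega(a_2)\ne0$, then $n_2\le m$. If $\chi_1(a_2)\ne0$, then $n_2\le n_1$, and $v_2\in\Sigma_{n_1/2}$ by i). This argument also applies to the flows of one of the two groups alone.

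To prove i) it suffices, by Lemma \ref{inter} i), to show that $\nu_2(g_1)$ and $\nu_2(g_2)$ are even. In the case of Theorem \ref{B} this holds because there is no cycle. In the case of Theorem \ref{A} it follows from Lemma \ref{inter} ii) once we know that $\chi_2(P)=0$. For flows of the same group this is Lemma \ref{order} ii). So ii) holds for each of the two groups separately.

It remains to treat a mixed pair. Here $P\subset\Phi(E)$, so $\gamma_r$ acts trivially on $P\ox k$. By \eqref{Psi} the subspaces spanned by $\bar T_{\mathbf t}^{-1}L_G$ and $(\bar T^*_{\mathbf u})^{-1}L_H$ coincide. Call this subspace $\mathcal L$. Together with $E'$ it spans $P\ox k$. By the separate cases of ii), each $\chi_i$ agrees on $\mathcal L$ with an element of $\Sigma_{n_1/2}\ox k$. If $\chi_2(P)\ne0$, then $\chi_1=\chi_2$ on $E'$, as in the proof of Lemma \ref{order} ii). So $\chi_1-\chi_2\in\Sigma_{n_1/2}\ox k$ on $P$, and this difference vanishes on $a_2$. This is a contradiction.
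\end{proof}

We now regard $\Ga$ as a group of automorphisms of the scheme $D=\Spec kP$ which fix the point $1$. The infinitesimal diagonalizable group $D$ acts on itself by translations. Put $S=\Spec k[P/L_G]\subset D$.

Conjugation by a translation $s$, over any base ring, replaces the function $1+t^n(a+1)$ in the definition of $T_t$ by $1+t^n(a(s)a+1)$. This is a function of the same shape, multiplied by a scalar whose $q$-th power is $1$. So the conjugate is a member of the same family, parametrized by $t^n$, composed with a translation. The same is true for central automorphisms. Since $\Ga$ is the scheme-theoretic image of a product of these families, $D\Ga\subset\Ga D$. Thus $\bG=\Ga D$ is a group scheme in which $D$ is a complement to $\Ga$.

\subsection{Removing the torus}
Lemma \ref{height} gives conjugacy only up to a torus. The next lemma removes this defect.

\begin{Le}\label{loops}
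Let $B\subset D$ be a subgroup which either lies in $S$ or contains the $2$-torsion $D[2]$. Let $\TT$ be a maximal torus of the stabilizer of $S$ in $\Ga^B$. Let $\tau:B\to\TT$ be a homomorphism whose graph $\{b\tau(b)\}$ lies in a $\Ga(k)$-conjugate of $D$. Then some $\ell\in\Ga(k)$ stabilizes $S$ and satisfies $\ell b\ell^{-1}=b\tau(b)$ for all points $b$ of $B$.
\end{Le}

\begin{proof}
For a cocharacter $\theta$ of $\Ga$ and a $\theta$-invariant $u\in V(kP)$, let $\theta(u)$ be the automorphism $x\mapsto\theta(u(x))x$ of $D$. Choose a basis $\theta_j$ of the cocharacters of $\TT$ and write $\tau=\prod\theta_j\tau_j$. Extend $\tau_j$ to a character $y_j\in P$ of $D$, and let $u_j$ be the $\TT$-invariant component of $y_j$. Then $u_j\in V(kP)$ and $u_j(bx)=\tau_j(b)u_j(x)$. So $\ell=\prod\theta_j(u_j)$ stabilizes $S$ and satisfies $\ell(bx)=b\tau(b)\ell(x)$. We have to arrange that $\theta_j(u_j)\in\Ga$.

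\emph{The case of Theorem \ref{B}.} The group $\Ga$ acts unipotently on the image of $P\cap\Phi(E)$ in $P\ox k$. Indeed, central automorphisms act trivially there, and the operators $y\mapsto v(y)a$ generate a nilpotent algebra. Choose a basis $x_1,\dots,x_d$ of $X$ whose first members are represented by elements of $P$ forming a basis of $P/(P\cap\Phi(E))$. The central automorphisms $x_i\mapsto1+t_i(x_i+1)$ of these members, fixing the others, then form a maximal torus of $\Ga$. If $\theta$ lies in this torus, every $\theta(u)$ is again a central automorphism. Since maximal tori are conjugate, $\theta(u)\in\Ga$ for all $\theta$ and $u$.

\emph{The case of Theorem \ref{A}.} If $B\supset D[2]$, then $\TT$ fixes $D[2]$ pointwise and is trivial. So assume $B\subset S$. We proceed in three steps.

\emph{Step 1.} By Lemmas \ref{inter} ii) and \ref{sigma} i), all flows in a cycle have $n=2$ and the same centralizer $C$, and their groups $K$ do not lie in $\Phi(C)$. Fix such a $C$, and a flow $\alpha_0$ in the cycle. Put
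$$
Q_C=\{s^2: s\in Z(C)\},\qquad P^2\subset Q_C\subset P .
$$
We claim that if $\alpha$ is a flow with $a\notin P^2$ and $v(s^2)$ is odd for some $s\in Z(C)$, then $g^{n/2}\in Z(C)$. Note that $K$ is cyclic, since $a\notin P^2$, and that $s\notin P$.

Suppose $g\notin C$. Commutation with $g$ embeds the elementary abelian group $Z(C)/P$ in $K$. So $s\in g_0P$. Also $n=2$, because $K_0\not\subset\Phi(C)$. Then $\chi(a_0)=\chi(s^2)\equiv\nu(s)=v(s^2)$ is non-zero. This contradicts Lemma \ref{sigma} i), as $\nu_0$ is not even. Hence $g\in C$ and $\lambda(s)\in n\ZZ_2$. It follows that $\rho(s)$ is odd and $\chi([s,x])\equiv\lambda(x)$ for all $x$. So $C$ is the centralizer of $g^{n/2}$, as claimed.

The claim shows that every $T_t$ preserves the subalgebra $kQ_C$. So does every central automorphism, and hence all of $\Ga$.

\emph{Step 2.} Let $V_C$ be the span of $Q_C$ in $P\ox k$, modulo the common kernel of the forms $v$ of the flows with centralizer $C$. These forms vanish on the element $a$ of any flow with $n>2$. So by Step 1, $V_C$ is a $\Ga$-module on which only flows with centralizer $C$ act non-trivially. Those which do so lie on common cycles, because $g$ can be varied freely in $Z(C)\setminus P$.

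Group the flows into classes, two being equivalent if they lie on a common cycle. Ordering the classes suitably and taking the spans of their elements $a$, we obtain a $\Ga$-stable flag in $P\ox k$ in which each class acts on at most one quotient. It follows that the $V_C$ are the only non-trivial composition factors. So the kernel of $\Ga\to\prod_C\GL(V_C)$ is unipotent.

Let $v$ be one of the above forms, non-zero on $V_C$. The invertible substitutions $y\mapsto yu^{v(y)}$ with $u\in V(kQ_C)$ form a connected group. The curves $u=1+t(a+1)$, $a\in Q_C$, span its tangent space, and they consist of maps $T_t$ or of central automorphisms. So this group lies in $\Ga$. In particular $\Ga\to\prod_C\GL(V_C)$ is surjective. For $a\in Q_C$ with $v(a)$ odd we obtain a cocharacter $\theta_{a,v}$ of $\Ga$, which scales $a+1$ and fixes $\ker v$. We also get $\theta_{a,v}(u)\in\Ga$ for all invariant $u\in V(kQ_C)$.

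\emph{Step 3.} Let $d_C$ be the dimension of the span of $Q_C\cap L_G$ in $V_C$. For $a\in Q_C\cap L_G$ the cocharacter $\theta_{a,v}$ centralizes $S$. Choosing dual bases we see that $\dim\TT\ge\sum d_C$.

On the other hand $\TT$ acts trivially on $S$, since it fixes $E'$ and $P=E'L_G$. So its eigenvectors of non-trivial weight in $kQ_C$ lie in $I(Q_C\cap L_G)$. Hence $\TT$ has at most $\sum d_C$ non-trivial weights on the faithful module $P\ox k$, counted with multiplicity. These weights therefore form a basis of its character group.

Take for the $\theta_j$ the dual basis. Then $\theta_j$ has a single non-zero weight, which occurs on some $V_C$. By Step 2 it is conjugate in $\Ga$ to a $\theta_{a,v}$. So $\theta_j(u_j)\in\Ga$, provided that $y_j$ can be chosen in $Q_C$.

To see this, let $b$ be a point of $B$ on which all characters in $Q_C$ are trivial. By assumption $b\tau(b)=wb_1w^{-1}$, with $w\in\Ga(k)$ and $b_1$ a translation. Evaluation at $1$ gives $b=w(b_1)$. As $w$ preserves $kQ_C$ and fixes $1$, the characters in $Q_C$ are trivial on $b_1$ too. So $b$ and $b\tau(b)$ act trivially on $kQ_C$. Hence so does $\tau(b)$, and $\tau_j(b)=1$. Thus $\tau_j$ is the restriction of a character in $Q_C$.
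\end{proof}

\subsection{A linear element of $\Ga$}

\begin{Pro}\label{linear}
The group $\Ga$ contains an automorphism $M$ of the group $P/P^q$ which maps $L_H/P^q$ onto $L_G/P^q$.
\end{Pro}

\begin{proof}
By \eqref{Psi} some $\Psi\in\Ga(k)$ maps $\Spec k[P/L_H]$ onto $S$. Conjugating this subgroup and $D$ by $\Psi$, we get a complement $D^*$ and a subgroup $S^*\subset D^*$ whose image in $\bG/\Ga$ is $S$.

Define $1=B_0\subset B_1\subset\dots\subset D$ as follows. As long as $B_i$ is a proper subgroup of $S$, let $B_{i+1}/B_i$ be the last non-trivial group among the $(S/B_i)^{2^j}$. Afterwards let $B_{i+1}/B_i=(D/B_i)[2]$. Define $B_i^*\subset D^*$ in the same way. We show by induction that $B_i^*=B_i$ after conjugation by an element of $\Ga(k)$ which stabilizes $S$.

Assume this for $i$. In $\Ga^{B_i}D/B_i$ the smooth group $\Ga^{B_i}$ has the complements $D/B_i$ and $D^*/B_i$. Let $U$ be the reduced stabilizer of $S$ in $\Ga^{B_i}$. Then
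$$
U\cdot(B_{i+1}/B_i)=U\cdot(B^*_{i+1}/B_i),
$$
and this is a subgroup scheme. If $B_i$ is a proper subgroup of $S$, this is Lemma \ref{top}. Otherwise $U=\Ga^{B_i}$, and both sides are the product of $U$ with the Frobenius kernel of $\Ga^{B_i}D/B_i$.

By Lemma \ref{height} we may assume $B^*_{i+1}\subset B_{i+1}\TT$. Here $\TT$ is a maximal torus of the stabilizer of $S$ in $\Ga^{B_{i+1}}$, since a connected group normalizing $B_{i+1}$ centralizes it. So $B^*_{i+1}$ is the graph of a homomorphism $B_{i+1}\to\TT$. Lemma \ref{loops} completes the induction.

In the end we obtain an element of $\Ga(k)$ which normalizes $D$ and maps $\Spec k[P/L_H]$ onto $S$. Since it fixes $1$, it is an automorphism of the group scheme $D$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{end}

Write the element $M$ of Proposition \ref{linear} as a word in the maps $T_t$ and central automorphisms. Let $\gamma\in\Aut(kE)$ be the same word in the $\gamma_t$ and central automorphisms. By Section \ref{centre}, $\gamma\mapsto\gamma^Z=\pi\gamma|_{kP}$ is a homomorphism $\Aut(kE)\to\Aut(kP)$. Put $\Omega=\{c\in E':c^2=1\}$.

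For a flow, expand $\prod_{c\in K}f(gc)$ as a sum over the subsets of $K$. Conjugation by $E$ translates these subsets, and only the empty set and $K$ contribute to $\pi$. Hence
\begin{equation}\label{eps}
\pi(\varepsilon)=1+(c_K+1)(tg/f)^n ,
\end{equation}
where $c_K$ is the product of all elements of $K$. This is the involution of $K$ if $K$ is cyclic, and $1$ otherwise. Thus $\gamma^Z\equiv M$ modulo $I(\Omega)$.

\subsection{The difference between $\gamma^Z$ and $M$}
Consider any word, with values $T\in\Ga$ and $\gamma\in\Aut(kE)$. Let $\delta(y)$ be the class of $\gamma^Z(y)-T(y)$ in $I(\Omega)/I(\Omega)I(P)=\Omega\ox k$. This defines $\delta\in\Hom(P,\Omega)\ox k$. For a product of two words one has
$$
\delta=\delta_1\bar T_2+\delta_2+\delta_1\delta_2 .
$$
Let $\mathcal V\subset\Hom(P,\Omega)$ be the sum, over all flows, of the spaces
$$
(\FF_2\chi+\Sigma_{n/2})\ox(\Omega\cap P^{n/2}).
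$$
It is closed under composition, because $\Omega\cap P^{n/2}$ consists of squares unless $n=2$, when it is all of $\Omega$. By Lemma \ref{sigma}, $\mathcal V\ox k$ is stable under right multiplication by every $\bar T$. A central automorphism has $\delta=0$, and a flow has $\delta=t^n\chi\ox c_K$ by \eqref{eps}. Therefore $\delta\in\mathcal V\ox k$ for every word.

Every element of $\mathcal V$ agrees on $L_H$ with a homomorphism $E\to P$ which maps $P$ into $\Omega$. Indeed, $(\omega/m)\ox w^m$ is the restriction of $x\mapsto w^{\omega(x)}$. The character of a flow of $H$ vanishes on $L_H$. The character $\chi$ of a flow of $G$ is congruent modulo $\Sigma_{n/2}$ to $\chi M$, which vanishes on $L_H$.

\subsection{Commutators}
Return to the word for $M$. For $x\in E$ we have $\gamma(x)^e\equiv M(x^e)$ modulo $I(E')$. Extracting $e$-th roots, we see that the image of $\gamma(x)$ in the group algebra of $\bar X=X/X^{e^2}$ is a group element. So $\gamma$ induces an automorphism of $\bar X$. Lift it to an automorphism $\sigma$ of $F$.

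\begin{Le}\label{comm}
The map $\sigma$ induces an automorphism of $E$. For $z\in E'$ one has $\delta(z)\in\Omega$ and $\sigma(z)=z\delta(z)$.
\end{Le}

\begin{proof}
Let $O$ be the completed group algebra of $X$ over the Witt vectors of $k$. A unit $u\in O$ has a logarithmic derivative $\dlog u\in O\ox X$, normalized by $\dlog x=1\ox x$ for $x\in X$. Extend the commutator to an $O$-bilinear form $[\,,]$ on $O\ox X$, with values in $O\ox E'$ written additively. We attach to each word an endomorphism $\beta$ of $O$, which lifts the action of $\gamma$ modulo $I(E')$, and a homomorphism $\eta:E'\to O\ox\Omega$, such that
\begin{equation}\label{conf}
[\dlog\beta x,\dlog\beta y]=[x,y]+\eta([x,y]),\qquad x,y\in X .
\end{equation}

For a central automorphism, lift $r$ to a homomorphism with values in the group algebra of $P/E'$. Then \eqref{conf} holds with $\eta=0$. For a flow, lift $t$ to a Witt vector $\tilde t$ and put $\tilde f=1+\tilde t(g-1)$. If $K$ is not cyclic, take $\beta x=x\tilde f^{\nu(x)}$. Again $\eta=0$, by Proposition \ref{flows} iv). If $K$ is cyclic, take
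$$
\beta x=x\,\tilde f^{\,b\lambda(x)}\bigl(1+\tilde t^{\,n/2}(g^{n/2}-1)\bigr)^{\rho(x)} .
$$
Proposition \ref{flows} v) gives \eqref{conf} with $\eta(z)=\chi(z)(tg/f)^{n/2}\ox c_K$. For a product of words take $\beta=\beta_1\beta_2$. The chain rule gives \eqref{conf} with
$$
\eta=\eta_1+(1+\eta_1)(\beta_1\ox1)\eta_2 .
$$

For $z\in E'$ let $\delta^\sharp(z)$ be the class of $\gamma^Z(z)-z$ in $I(\Omega)/I(\Omega)I(E')=k[P/E'P^q]\ox\Omega$. It obeys the same composition rule as $\eta$. Comparing with \eqref{eps}, we find for every word that $\delta^\sharp$ is obtained from $\eta$ by squaring the coefficients, in $k[E/E'P^q]$. This has two consequences. First, $\delta|_{E'}$ is obtained by squaring the augmentation of $\eta$. Second, the image of $\eta$ in $k\bar X\ox\Omega$ is supported on elements $s$ with $s^2\in P$.

Now take the word for $M$, and read \eqref{conf} in the group algebra of $\bar X$ over the Witt vectors modulo $e^2$. There $\beta x=\sigma(x)(1+2\xi_x)$ for some $\xi_x$. Write $\log(1+2\xi_x)=\sum_sl_{x,s}s$. All $l_{x,s}$ are divisible by $2$, and
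$$
\dlog\beta x=1\ox\sigma(x)+\sum_sl_{x,s}\,s\ox s .
$$
If $s_1s_2=s$, then $[s_1,s_2]=[s_1,s]$. So the coefficient of $s$ in $[\dlog\beta x,\dlog\beta y]-[\sigma x,\sigma y]$ is a combination of elements of $K_s$ with even coefficients. It vanishes if $s^2\in P$. Hence the image of $\eta$ is constant, and $[\sigma x,\sigma y]=[x,y]+\eta([x,y])$. Thus $\sigma$ descends to $E$, and this constant takes values in $\Omega$. Such values are unchanged by squaring the coefficients, and the lemma follows.
\end{proof}

\subsection{Powers}
Define $\Delta:P\to P/P^q$ by $\Delta(y)=\sigma(y)M(y)^{-1}$. Its values are trivial in $\bar X$. Choose an $\FF_2$-linear map $k\to\FF_2$ which sends $1$ to $1$, and let $\delta_0\in\mathcal V$ be the image of $\delta$. By Lemma \ref{comm}, $\Delta=\delta_0$ on $E'$.

Let $x\in E$ and let $m$ be a power of $2$ with $x^m\in P$. Write $\gamma(x)=\sum u_ww$ with $u_w\in k$. The $m$-th power map is additive modulo $[kE,kE]$, so
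$$
\gamma^Z(x^m)=\sum_{w^m\in P}u_w^m\,w^m .
$$
Modulo $I(P^m)$ the element $w^m$ depends only on the coset $wP$. Moreover $\gamma(x)\equiv\sigma(x)$ modulo $I(P)$. Hence $\gamma^Z(x^m)\equiv\sigma(x^m)$ modulo $I(P^m)$. Since $\gamma^Z\equiv M$ modulo $I(\Omega)$, it follows that $\Delta(x^m)\in\Omega P^m$, and that its class in $(\Omega P^m/P^m)\ox k$ is that of $\delta(x^m)$. Therefore
$$
\Delta(x^m)\equiv\delta_0(x^m)\pmod{P^m}.
$$

Choose a basis $x_i$ of $X$ such that suitable powers $x_i^{m_i}$ form a basis of $P/E'$. The map $\Delta\delta_0^{-1}$ is trivial on $E'$ and sends $x_i^{m_i}$ to an $m_i$-th power. So it extends to a homomorphism $E\to P/P^q$. Together with the extension property of $\mathcal V$, this gives a homomorphism $\zeta:E\to P/P^q$ such that $\zeta=\Delta$ on $L_H$ and $\zeta(P)$ is trivial in $\bar X$. Since $X$ is torsion free and $e$-th powers lie in $P$, the image of $\zeta$ lies in the Frattini subgroup.

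Thus $x\mapsto\sigma(x)\zeta(x)^{-1}$ is a surjective homomorphism $E\to E/P^q$. It agrees with $M$ on $L_H$, so it induces a surjection $H\to G$. Since $|H|=|G|$, this is an isomorphism. Theorems \ref{A} and \ref{B} are proved. \qed

\section{An open question}

Can conditions (a) and (b) be omitted from Theorem \ref{B}? The hypotheses of the two theorems enter only through Lemmas \ref{order}, \ref{sigma} and \ref{loops}. The last of these seems the hardest to extend. When (a) fails, a torus of $\Ga$ can scale two variables with opposite weights, and we do not know how to correct the substitutions $\theta(u)$ so that they lie in $\Ga$ and still stabilize $S$.

\end{document}
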